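\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\C{\mathcal C}
\def\mm{\mathfrak m}
\def\ep{\varepsilon}
\def\vphi{\varphi}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title[Competitive systems and optimal partitions]{Competition-diffusion systems and optimal partitions for eigenvalues of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate the optimal partition problem $\inf\sum_{i=1}^m\lambda_{k_i}(\omega_i)$ in a bounded domain of $\R^N$ to the system
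$$-\Delta u_i+\beta u_i\sum_{j\ne i}|u_j|^2=\mu_iu_i,\qquad i=1,\dots,m.$$
For $k_i\le2$, Tavares and Terracini obtained an optimal partition as a limit of scalar solutions as $\beta\to+\infty$, and they conjectured the same for all $k_i$. We prove that an optimal partition arises in this way for all $k_i$ if $u_i$ is allowed $\max\{1,k_i-1\}$ components. For $N\ge3$ none of these numbers can be lowered. The scalar conjecture is false in every dimension $N\ge2$ as soon as one $k_i$ is at least $3$. We also prove that every optimal partition coincides almost everywhere with a regular one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded, smooth, connected open subset of $\R^N$, $N\ge2$, and fix $m\ge2$ and $k_1,\dots,k_m\in\N$. This paper is about the relation between the optimal partition problem
\begin{equation}\label{OPP}
\Lambda=\inf\Big\{\sum_{i=1}^m\lambda_{k_i}(\omega_i):\ \omega_i\subset\Omega\text{ open and pairwise disjoint}\Big\},
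\end{equation}
where $\lambda_k(\omega)$ is the $k$-th Dirichlet eigenvalue of $\omega$, and the competitive system
\begin{equation}\label{SYS}
-\Delta u_i+\beta u_i\sum_{j\ne i}|u_j|^2=\mu_iu_i,\qquad u_i\in H^1_0(\Omega;\R^{d_i}),\qquad\int_\Omega|u_i|^2=1.
\end{equation}
Here $\beta>0$ is given and the real numbers $\mu_i$ are unknown. The energy of a solution is
$$J_\beta(u)=\sum_i\int_\Omega|\nabla u_i|^2+\beta\sum_{i<j}\int_\Omega|u_i|^2|u_j|^2 .$$

Tavares and Terracini \cite{TT} studied the scalar case $d_1=\dots=d_m=1$. When all $k_i\le2$, they found solutions which converge, as $\beta\to+\infty$, to a profile $u$ such that the sets $\{u_i\ne0\}$ solve \eqref{OPP}. They conjectured \cite[Section 4.1]{TT} that this is true for arbitrary $k_i$, with solutions whose energy is at most a certain minimax level $c_\infty^{k_1,\dots,k_m}$. That level satisfies $c_\infty^{k_1,\dots,k_m}\le\Lambda$ \cite[Lemma 4.1]{TT}.

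Our first result extends their theorem to all $k_i$. We call an open partition \emph{regular} if $\Gamma=\Omega\setminus\bigcup_i\omega_i$ has a relatively open subset $\mathcal R$ such that $\Gamma\setminus\mathcal R$ has Hausdorff dimension at most $N-2$, and $\mathcal R$ is locally a $C^{1,\alpha}$ hypersurface separating two different sets of the partition.

\begin{thm}\label{main1}
Let $k_1,\dots,k_m\in\N$ and $d_i=\max\{1,k_i-1\}$. For every $\beta>0$, system \eqref{SYS} has a solution $u_\beta$ with $J_\beta(u_\beta)\le\Lambda$, and $J_\beta(u_\beta)\to\Lambda$ as $\beta\to+\infty$. Every sequence $\beta\to+\infty$ has a subsequence along which:
\begin{itemize}
\item[$(i)$] $u_\beta\to u$ in $H^1_0(\Omega)\cap C^{0,\alpha}(\overline\Omega)$ for all $\alpha<1$, and $u$ is locally Lipschitz;
\item[$(ii)$] the sets $\omega_i=\inte\overline{\{u_i\ne0\}}$ form a regular partition which solves \eqref{OPP};
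\item[$(iii)$] $u_i\in H^1_0(\omega_i;\R^{d_i})$ and $-\Delta u_i=\lambda_{k_i}(\omega_i)u_i$ in $\omega_i$. On the part of $\mathcal R$ between $\omega_i$ and $\omega_j$, the one-sided gradients satisfy $|\nabla u_i|=|\nabla u_j|\ne0$.
\end{itemize}
\end{thm}

If all $k_i\le2$ the solutions are scalar and we recover the partitions of \cite{TT}. Indeed, for $k_i=2$ the set $\{u_i\ne0\}$ has at least two components with first eigenvalue $\lambda_2(\omega_i)$, so it can replace $\omega_i$. The second result shows that for larger $k_i$ the additional components are necessary.

\begin{thm}\label{main2}
Let $m\ge2$ and $k_i,d_i\in\N$. Suppose that either
\begin{itemize}
\item[$(a)$] $N\ge3$ and $d_i<k_i-1$ for some $i$, or
\item[$(b)$] $N=2$, $d_1=\dots=d_m=1$ and $k_i\ge3$ for some $i$.
\end{itemize}
Then there is a bounded, smooth, connected $\Omega\subset\R^N$ with the following property. If $u_\beta$ solves \eqref{SYS} along a sequence $\beta\to+\infty$, with $\limsup J_\beta(u_\beta)\le\Lambda$ and $u_\beta\to u$ in $L^2$, then no solution $(\omega_1,\dots,\omega_m)$ of \eqref{OPP} satisfies $u_i=0$ a.e.\ outside $\omega_i$ for all $i$.
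\end{thm}

Thus, in each dimension $N\ge2$, \emph{the conjecture of \cite{TT} holds for all domains if and only if $\max_ik_i\le2$}. It cannot be repaired by enlarging the sets $\{u_i\ne0\}$. For $N\ge3$, each of the numbers $d_i$ in Theorem \ref{main1} is optimal.

Let us compare this with earlier work. The case of first eigenvalues goes back to Conti, Terracini and Verzini \cite{CTV} and to Caffarelli and Lin \cite{CL1,CL2}; see the survey \cite{OV}. For arbitrary $k_i$, Ramos, Tavares and Terracini \cite{RTT} proved that \eqref{OPP} has a regular solution, with an extremality condition as in $(iii)$. They replace $\lambda_{k_i}$ by the $\ell^p$ norm of the first $k_i$ eigenvalues, and approximate the new problem by a different system, which has $k_i$ orthonormal components per phase, unknown diffusion coefficients and a matrix of multipliers. They then let $\beta\to\infty$ and afterwards $p\to\infty$. They point out that a suitable variational characterization for the cubic system is missing. So the existence of a regular optimal partition is known. What is new in Theorem \ref{main1} is that one is reached by a single limit of solutions of \eqref{SYS}, with one multiplier per phase and the sharp number of components.

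It was also asked in \cite{RTT} whether \emph{every} solution of \eqref{OPP} has a regular representative. For first eigenvalues this is due to Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT}. Tavares and Zilio \cite{TZ} proved it for symmetric costs that are strictly increasing in each of $\lambda_1(\omega_i),\dots,\lambda_{k_i}(\omega_i)$, a condition which excludes \eqref{OPP} unless all $k_i=1$. Our method settles this degenerate case. As in \cite{HHT,TZ}, for a measurable set $A\subset\Omega$ let $\widetilde\lambda_k(A)$ be the $k$-th eigenvalue of the Dirichlet integral on
$$\widetilde H^1_0(A)=\{f\in H^1_0(\Omega):f=0\text{ a.e.\ outside }A\}.$$
Let $\widetilde\Lambda\le\Lambda$ be the infimum of $\sum_i\widetilde\lambda_{k_i}(A_i)$ over a.e.\ disjoint measurable sets.

\begin{thm}\label{main3}
We have $\widetilde\Lambda=\Lambda$. For every measurable minimizer $(A_1,\dots,A_m)$ there is a regular solution $(\omega_1,\dots,\omega_m)$ of \eqref{OPP} with $|A_i\triangle\omega_i|=0$ and $\widetilde H^1_0(A_i)=H^1_0(\omega_i)$ for all $i$. In particular, if $(A_1,\dots,A_m)$ is any open solution of \eqref{OPP}, then $(\inte\overline{A_1},\dots,\inte\overline{A_m})$ is a regular solution.
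\end{thm}

The paper is organized as follows. In Section \ref{sec2} we construct solutions as saddle points of a dual functional, whose variables are the densities $|u_i|^2$. In Section \ref{sec3} we study their limits and prove Theorems \ref{main1} and \ref{main3}. In Section \ref{sec4} we prove Theorem \ref{main2}: we solve the partition problem exactly on a weighted graph and then transfer the example to a Euclidean domain.

\section{Vector solutions of the competitive system}\label{sec2}

We write $\lambda_k[V]$ for the $k$-th eigenvalue of $-\Delta+V$ in $H^1_0(\Omega)$. If $f\in H^1_0(\Omega)$ solves $-\Delta f+Vf=\mu f$ with $V\ge0$, then $-\Delta|f|\le\mu|f|$ in $\R^N$, and Moser's iteration gives
\begin{equation}\label{Linfty}
\|f\|_\infty\le C(N,\mu)\|f\|_2,
\end{equation}
with $C(N,\mu)$ nondecreasing in $\mu$. The same bound follows for vector-valued $f$.

The level $\widetilde\Lambda$ is attained. Indeed, along a minimizing sequence the first $k_i$ eigenfunctions converge, up to a subsequence, weakly in $H^1_0$ and a.e., and the limits for different $i$ live on a.e.\ disjoint sets. Fix any minimizer $(A_1,\dots,A_m)$. Let $F_i$ be the span of the first $k_i$ eigenfunctions in $\widetilde H^1_0(A_i)$, the first of which is chosen nonnegative and is called $\psi_i$. Moser's iteration shows again that $F_i\subset L^\infty(\Omega)$. In this section $d_i=\max\{1,k_i-1\}$.

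We include extra potentials in the system, to be used for Theorem \ref{main3}:
\begin{equation}\label{SYSp}
-\Delta u_i+(p_i+W_i)u_i=\mu_iu_i,\qquad W_i=\beta\sum_{j\ne i}|u_j|^2,\qquad u_i\in H^1_0(\Omega;\R^{d_i}),\quad\int_\Omega|u_i|^2=1.
\end{equation}

\begin{prop}\label{exist}
Let $\beta>0$, let $h_i$ be continuous functions with $0\le h_i\le1$, and put
$$\ell=\sum_i\max\Big\{\int_\Omega(|\nabla f|^2+h_if^2):f\in F_i,\ \|f\|_2=1\Big\}.$$
There are $\tau_i\in\R/2\pi\mathbb Z$ and a solution of \eqref{SYSp} with $p_i=(1+\sin\tau_i)h_i$ such that $\sum_i\mu_i\le2\ell$ and
\begin{gather}
\mu_i\ge\lambda_{k_i}[p_i+W_i],\qquad\cos\tau_i\int_\Omega h_i|u_i|^2+\sin\tau_i=0,\label{ex1}\\
\sum_i\mu_i-\beta\sum_{i<j}\int_\Omega|u_i|^2|u_j|^2+\sum_i(1-\cos\tau_i)\le\ell.\label{ex2}
\end{gather}
\end{prop}

For $h_i=0$, the idea is to find a critical point of
$$\sigma\mapsto\sum_i\lambda_{k_i}\Big[\beta\sum_{j\ne i}\sigma_j\Big]-\beta\sum_{i<j}\int_\Omega\sigma_i\sigma_j .$$
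This functional is not smooth and is strongly indefinite, so we work with finite-dimensional approximations.

\subsection{A dual functional. The minimax level}

Enlarge the $A_i$ to sets $A_i'$ which partition $\Omega$. Fix a finite partition of $\Omega$ into cells of positive measure, each contained in one $A_i'$. Let $\Pi$ be the operator of averaging on the cells, and let $X$ be the space of $\R^m$-valued functions that are constant on each cell. Put
$$(B\sigma)_i=\sum_{j\ne i}\sigma_j,\qquad q(\sigma)=\frac\beta2\int_\Omega\sigma\cdot B\sigma,\qquad\mathbf 1=(1,\dots,1).$$
The matrix $B$ is invertible. We have $X=X^-\oplus X^+$, where $X^-$ consists of the functions $s(x)\mathbf 1$ and $X^+=\{\sum_i\sigma_i=0\}$. The form $-q$ is negative definite on $X^-$ and positive definite on $X^+$.

Let $M=\beta m\,C(N,2\ell)^2$. Choose a smooth bounded function $T:\R\to\R$, concave on $[0,\infty)$, with $0\le T'\le1$ and $T(t)=t$ on $[0,M]$. Then $T(t)\le0$ for $t\le0$, and $tT'(t)\le T(t)\le t$ for $t\ge0$. For $\sigma\in X$ and $\tau\in\mathbb T^m=(\R/2\pi\mathbb Z)^m$ set
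$$V_i=T(\beta(B\sigma)_i)+(1+\sin\tau_i)h_i.$$

Let $Y_n\subset H^1_0(\Omega)$ be increasing finite-dimensional spaces with dense union, each containing all the $F_i$. We give them the $L^2$ scalar product. Let $L_i$ be the symmetric operator on $Y_n$ associated with the form $\int(|\nabla f|^2+V_if^2)$. The potentials $V_i$ range in a relatively compact subset of $L^\infty$, and the ground state of $-\Delta+V$ in $\Omega$ is simple and positive. Hence, for large $n$ and all $(\sigma,\tau)$, the lowest eigenvalue of $L_i$ is simple and its unit eigenvector $\phi_i$ can be chosen with $\langle\phi_i,\psi_i\rangle\ge c>0$. This eigenvector depends smoothly on $V_i$.

Consider the compact manifold
$$\mathcal K=\mathbb T^m\times\prod_i\mathrm{Gr}_{k_i-1}(Y_n\cap\psi_i^\perp),$$
where $\mathrm{Gr}_k$ is the Grassmannian of $k$-planes. To $\sigma\in X$ and $(\tau,G_1,\dots,G_m)\in\mathcal K$ we associate subspaces $E_i\subset Y_n$ of dimension $d_i$. If $k_i=1$, let $E_i=\R\phi_i$. If $k_i\ge2$, let
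$$E_i=\Big\{f-\frac{\langle f,\phi_i\rangle}{\langle\psi_i,\phi_i\rangle}\psi_i:\ f\in G_i\Big\}.$$
In the latter case $G_i\mapsto E_i$ is a diffeomorphism onto $\mathrm{Gr}_{k_i-1}(Y_n\cap\phi_i^\perp)$. Denoting by $L_i|_{E_i}$ the compression of $L_i$ to $E_i$, we define on $X\times\mathcal K$
$$\Phi_n=g-q(\sigma),\qquad g=\sum_i\frac1n\log\tr\exp(nL_i|_{E_i})+\sum_i(1-\cos\tau_i).$$
The function $g$ is smooth and bounded, and so is its gradient. Since $B$ is invertible, $\Phi_n$ satisfies the Palais--Smale condition.

\begin{lemma}\label{saddle}
$\Phi_n$ has a critical point at which $\Phi_n\le\ell+\frac1n\sum_i\log d_i$.
\end{lemma}

\begin{proof}
Choose $a>0$ with $f^2\le a$ for all $i$ and all $f\in F_i$ with $\|f\|_2=1$. With $e_i$ the standard basis of $\R^m$, consider the curves
$$\zeta_i(s)=\begin{cases}s\mathbf 1,&s\le0,\\ ms\,e_i,&0\le s\le a/m,\\ ae_i+(s-a/m)\mathbf 1,&s\ge a/m.\end{cases}$$
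We claim that
\begin{equation}\label{curve}
z\,T(\beta(B\sigma)_i)\le\frac\beta2\,\sigma\cdot B\sigma\qquad\text{for }\sigma=\zeta_i(s),\quad0\le z\le a.
\end{equation}
On the first piece the left side is nonpositive and the right side is nonnegative. On the second piece both vanish. On the third, with $t=s-a/m$, we have $(B\sigma)_i=(m-1)t$ and $\frac12\sigma\cdot B\sigma\ge(m-1)at$. This proves \eqref{curve}.

Define $\gamma_0:X^-\to X\times\mathcal K$ by $\gamma_0(s\mathbf 1)=(\sigma,\tau,G_1,\dots,G_m)$, where
$$\sigma(x)=\zeta_i(s(x))\ \text{ on }A_i',\qquad\tau=0,\qquad G_i=F_i\cap\psi_i^\perp.$$
Then $\sigma-s\mathbf 1$ lies in $X^+$ and is uniformly bounded, so $\Phi_n\circ\gamma_0\to-\infty$ at infinity. For $k_i\ge2$ we have $E_i\subset F_i$. Thus, for every $k_i$, the largest eigenvalue of $L_i|_{E_i}$ is at most the maximum of $\int(|\nabla f|^2+V_if^2)$ over the unit sphere of $F_i$. These functions vanish outside $A_i'$, so \eqref{curve} gives
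$$\Phi_n\circ\gamma_0\le\ell+\sum_i\frac\beta2\int_{A_i'}\sigma\cdot B\sigma+\frac1n\sum_i\log d_i-q(\sigma)=\ell+\frac1n\sum_i\log d_i.$$

We now argue as in the saddle point theorem \cite{Rab}. Take a ball $D\subset X^-$ centered at $0$ such that $\Phi_n\circ\gamma_0<\inf g$ on $\partial D$. Let $c=\inf_\gamma\max_D\Phi_n\circ\gamma$, over the continuous maps $\gamma:\overline D\to X\times\mathcal K$ equal to $\gamma_0$ on $\partial D$. The $X^-$ component of $\gamma$ is the identity on $\partial D$, so it has a zero by Brouwer's degree. At that point $\Phi_n\circ\gamma\ge\inf g$. Hence $c\ge\inf g>\max_{\partial D}\Phi_n\circ\gamma_0$, and $c$ is a critical value by the deformation lemma. Finally $c\le\sup\Phi_n\circ\gamma_0$.
\end{proof}

\subsection{From critical points to solutions}

\begin{proof}[Proof of Proposition \ref{exist}]
1. Take the critical point of Lemma \ref{saddle}. Let $f_{i,1},\dots,f_{i,d_i}$ be an orthonormal eigenbasis of $L_i|_{E_i}$, with eigenvalues $\mu_{i,l}$, and put
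$$a_{i,l}=\frac{e^{n\mu_{i,l}}}{\sum_{l'}e^{n\mu_{i,l'}}}>0,\qquad u_i=(\sqrt{a_{i,l}}\,f_{i,l})_{l},\qquad\mu_i=\max_l\mu_{i,l}.$$
The derivative of $E\mapsto\frac1n\log\tr\exp(nL_i|_E)$ at $E_i$, in the direction of a linear map $S:E_i\to E_i^\perp$, is $2\sum_la_{i,l}\langle L_if_{i,l},Sf_{i,l}\rangle$. For $k_i\ge2$ it vanishes whenever $S$ takes values in $E_i^\perp\cap\phi_i^\perp$. Since $\phi_i^\perp$ is invariant under $L_i$, so is $E_i$. This is also true for $k_i=1$.

Therefore the $f_{i,l}$ are eigenvectors of $L_i$. Together with $\phi_i$ they span a space of dimension $k_i$, so $\mu_i\ge\lambda_{k_i}[V_i]$. Moreover the derivative above vanishes for \emph{all} $S$, so the dependence of $E_i$ on $(\sigma,\tau)$ does not contribute to the derivatives of $\Phi_n$. Differentiating in $\sigma$ and $\tau$, and using that $B$ is invertible, we get
\begin{equation}\label{crit}
\sigma_i=T'(t_i)\,\Pi|u_i|^2\quad\text{with }t_i=\beta(B\sigma)_i,\qquad\cos\tau_i\int_\Omega h_i|u_i|^2+\sin\tau_i=0.
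\end{equation}
In particular $\sigma_i$, $t_i$ and $V_i$ are nonnegative, and
$$2q(\sigma)=\sum_i\int_\Omega t_iT'(t_i)|u_i|^2\le\sum_i\int_\Omega V_i|u_i|^2\le\sum_i\mu_i.$$
It follows that
\begin{equation}\label{level}
\frac12\sum_i\mu_i\le\sum_i\mu_i-q(\sigma)+\sum_i(1-\cos\tau_i)\le\Phi_n\le\ell+o(1).
\end{equation}

2. Let $n\to\infty$ with the cells fixed. By \eqref{crit} and \eqref{level}, along a subsequence $\sigma$, $\tau$ and the $\mu_{i,l}$ converge, and the $f_{i,l}$ converge in $L^2$ to eigenfunctions of $-\Delta+V_i$. If $\lim\mu_{i,l}<\lim\mu_i$, then $a_{i,l}\to0$. Hence the limit satisfies
$$-\Delta u_i+V_iu_i=\mu_iu_i,\qquad\int_\Omega|u_i|^2=1,\qquad\lambda_{k_i}[V_i]\le\mu_i\le2\ell,$$
and \eqref{crit} persists. By \eqref{Linfty} we have $0\le t_i\le M$. So the truncation is inactive: $\sigma_i=\Pi|u_i|^2$ and $V_i=\beta(B\sigma)_i+p_i$.

3. Finally let the diameters of the cells tend to zero. The $u_i$ are bounded in $H^1_0\cap L^\infty$. Along a subsequence they converge in $L^2$, and the $\sigma_i$ converge boundedly and in $L^2$ to the limit of $|u_i|^2$. The equations, the eigenvalues $\lambda_{k_i}[V_i]$, and the relations \eqref{crit} and \eqref{level} all pass to the limit.
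\end{proof}

\section{Limiting profiles. Proof of Theorems \ref{main1} and \ref{main3}}\label{sec3}

Let the $d_i$ now be arbitrary. Let $u_\beta$ solve \eqref{SYSp} along a sequence $\beta\to+\infty$, with bounded multipliers $\mu_{i,\beta}$ and continuous potentials $0\le p_{i,\beta}\le2$. By \eqref{Linfty}, $u_\beta$ is bounded in $L^\infty$. We use the following results of Soave, Tavares, Terracini and Zilio, which extend \cite{CL2,NTTV} to groups of sign-changing components.

\begin{thm}[{\cite[Theorems 1.3, 1.5, 1.7 and 1.8]{STTZ}}]\label{cited}
Let $u_\beta$ be uniformly bounded solutions of $-\Delta u_i+\beta u_i\sum_{j\ne i}|u_j|^2=f_{i,\beta}(x,u)$ which vanish on $\partial\Omega$, with $f_{i,\beta}$ uniformly bounded on bounded sets.
\begin{itemize}
\item[$(a)$] The family $u_\beta$ is bounded in $C^{0,\alpha}(\overline\Omega)$ for every $\alpha<1$.
\item[$(b)$] Suppose that $u_\beta\to u\not\equiv0$ and that $f_{i,\beta}(x,s)\to\mu_is_i$ in $C_{\rm loc}$. Then $u$ is locally Lipschitz, $\{u=0\}$ has Hausdorff dimension at most $N-1$, and the sets $\inte\overline{\{u_i\ne0\}}$ form a regular partition. On $\mathcal R$, the one-sided limits of $|\nabla u|$ are equal and nonzero.
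\end{itemize}
\end{thm}

Passing to a subsequence, $u_\beta\to u$ in every $C^{0,\alpha}(\overline\Omega)$, $\alpha<1$, and weakly in $H^1_0$. Also $\mu_{i,\beta}\to\mu_i$ and $p_{i,\beta}\rightharpoonup p_i$ weakly$^*$ in $L^\infty$. Since $\int W_{i,\beta}|u_{i,\beta}|^2$ is bounded, $|u_i||u_j|=0$ for $i\ne j$. We set
$$\omega_i=\inte\overline{\{u_i\ne0\}},\qquad Z_i=\bigcup_{j\ne i}\{u_j\ne0\}.$$

\subsection{The limiting equation}

We need to know that $u_i$ solves its equation in all of $\omega_i$, including at its own zeros. For positive scalar solutions this was proved by Dancer, Wang and Zhang \cite{DWZ}. We give a direct proof for our setting. It starts from the usual Almgren formula, as in \cite{CL2,NTTV}.

\begin{lemma}\label{doubling}
The set $\{u=0\}$ has empty interior. For each compact $K\subset\Omega$ there are $r_1,C_1>0$ such that, for $x\in K$, $r\le r_1$ and large $\beta$,
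\begin{equation}\label{dbl}
\sup_{B_{2r}(x)}|u_\beta|^2\le C_1\fint_{B_r(x)}|u_\beta|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=u_\beta$, $c_i=p_{i,\beta}-\mu_{i,\beta}$ and $P=\beta\sum_{i<j}|v_i|^2|v_j|^2$. For balls centered at $x$ put
$$H=r^{1-N}\int_{\partial B_r}|v|^2,\qquad D=r^{2-N}\int_{B_r}\Big(|\nabla v|^2+P+\sum_ic_i|v_i|^2\Big),\qquad I=D+r^{2-N}\int_{B_r}P.$$
The equation gives $I=r^{2-N}\int_{\partial B_r}v\cdot\partial_rv=rH'/2$. By Poincar\'e's inequality there is $r_0$, independent of $\beta$ and locally independent of $x$, such that for $r\le r_0$
$$D\ge-Cr^2H\ge-\tfrac12H,\qquad r^{-N}\int_{B_r}|v|^2+r^{2-N}\int_{B_r}(|\nabla v|^2+P)\le C(D+H).$$
The Pohozaev identity and the Cauchy--Schwarz inequality yield
$$D'\ge2r^{2-N}\int_{\partial B_r}|\partial_rv|^2+2r^{1-N}\int_{B_r}P-Cr(D+H)\ge\frac{2I^2}{rH}-Cr(D+H).$$
Since $I\ge D\ge-Cr^2H$, we have $I(I-D)\ge-Cr^4H^2$. So, as long as $H>0$, the function $\mathcal N=1+D/H\ge\frac12$ satisfies
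$$\mathcal N'\ge-Cr\mathcal N,\qquad|rH'/H|\le C\mathcal N.$$

Suppose that $u\not\equiv0$ in $B_{r_0}(x)$. As $|u|$ is a subsolution and $r_0$ is small, $u\not\equiv0$ on $\partial B_{r_0}(x)$. Hence $\mathcal N(r_0)$ is bounded as $\beta\to\infty$, and so $|rH'/H|\le C$ on $(0,r_0)$. This gives $H(r)\ge cr^C$, and $x$ belongs to the support of $u$. The support is therefore open and closed in $\Omega$, and equals $\Omega$.

By compactness, the bound $|rH'/H|\le C$ is now uniform for $x\in K$ and large $\beta$. It implies $\int_{B_{4r}}|v|^2\le C\int_{B_r}|v|^2$. Since $\Delta|v|^2\ge-C|v|^2$, \eqref{dbl} follows.
\end{proof}

The next lemma is of the ``clean-up'' type introduced in \cite{CKL}, but it is proved at the level of the approximating system.

\begin{lemma}\label{cleanup}
For each compact $K\subset\Omega$ there are $\eta,r_2>0$ with the following property. If $x\in K$, $r\le r_2$ and
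$$\sup_{B_r(x)}\sum_{j\ne i}|u_j|^2<\eta\sup_{B_r(x)}|u|^2,$$
then $W_{i,\beta}\to0$ uniformly in $B_{r/4}(x)$.
\end{lemma}

\begin{proof}
We use \eqref{dbl} on a compact neighborhood of $K$. The function $w=\sum_{j\ne i}|u_{j,\beta}|^2$ satisfies $\Delta w\ge(2\beta|u_{i,\beta}|^2-C)w$. Let $S(y,s)=\sup_{B_{2s}(y)}|u_\beta|^2$ and $M(y,s)=\sup_{B_{2s}(y)}w$.

1. We claim that there is $\theta\in(0,1)$ such that, for small $s$,
\begin{equation}\label{decay}
M\le\frac S{4C_1}\quad\text{and}\quad\beta s^2S\ge1\qquad\Longrightarrow\qquad w(y)\le\theta M.
\end{equation}
By \eqref{dbl}, the mean of $|u_{i,\beta}|^2$ on $B_s(y)$ is at least $3S/(4C_1)$. So the set $E\subset B_s(y)$ where $|u_{i,\beta}|^2\ge S/(2C_1)$ has measure at least $|B_s|/(4C_1)$. In $B_{2s}(y)$ we have $\Delta w\ge C_1^{-1}s^{-2}w\,\chi_E-CM$. Put $b=|B_s|^{-1}\int_Ew$. Green's formula in $B_{2s}(y)$ and the mean value inequality in $B_s(y)$ give, respectively,
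$$w(y)\le M-cb+Cs^2M,\qquad w(y)\le b+\Big(1-\frac1{4C_1}\Big)M+Cs^2M.$$
Eliminating $b$ proves \eqref{decay}.

2. Let $S_0=\sup_{B_r(x)}|u_\beta|^2$, which is bounded away from zero. Iterating \eqref{dbl}, we find $c_0,\nu>0$ such that $S(y,s)\ge c_0(s/r)^\nu S_0$ for $y\in B_{r/2}(x)$ and $s\le r/4$. Choose $t>0$ with $t\sum_{n\ge0}\theta^{n/\nu}\le1/16$, and set $\eta=c_0t^\nu/(4C_1)$. Define
$$s_n=\max\{t\theta^{n/\nu}r,\ \beta^{-1/(\nu+3)}\},\qquad R_0=r/2,\qquad R_{n+1}=R_n-2s_n.$$
Then $R_n\ge r/4$ for $n\le n_\beta=\lfloor r\beta^{1/(\nu+3)}/16\rfloor$. For large $\beta$ we have $w\le\eta S_0$ in $B_r(x)$, and also
$$\beta s_n^2S(y,s_n)\ge1,\qquad\theta^n\eta S_0\le S(y,s_n)/(4C_1).$$
By \eqref{decay} and induction, $w\le\theta^n\eta S_0$ in $B_{R_n}(x)$ for $n\le n_\beta$. Thus $\beta w\le C\beta\theta^{n_\beta}\to0$ in $B_{r/4}(x)$.
\end{proof}

\begin{prop}\label{limit}
The sets $\omega_i$ are pairwise disjoint, and the following hold.
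\begin{itemize}
\item[$(i)$] Every $f\in H^1_0(\Omega)$ which vanishes a.e.\ on $Z_i$ belongs to $H^1_0(\omega_i)$.
\item[$(ii)$] $-\Delta u_i+p_iu_i=\mu_iu_i$ in $\omega_i$. Moreover $u_\beta\to u$ in $H^1_0$ and $\int W_{i,\beta}|u_{i,\beta}|^2\to0$.
\item[$(iii)$] $\liminf\lambda_k[p_{i,\beta}+W_{i,\beta}]\ge\lambda_k(\omega_i)$ for every $k$.
\item[$(iv)$] If $p_{i,\beta}u_{i,\beta}\to0$ uniformly for all $i$, then the conclusions of Theorem \ref{cited}$(b)$ hold. Moreover, for every $i$ and every unit vector $e\in\R^{d_i}$,
\begin{equation}\label{refl}
-\Delta\Big(e\cdot u_i-\sum_{j\ne i}|u_j|\Big)\ge\mu_i\,e\cdot u_i-\sum_{j\ne i}\mu_j|u_j|\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{itemize}
\end{prop}

Inequality \eqref{refl} is a vector version of the extremality conditions of \cite{CTV}.

\begin{proof}
Since $\{u=0\}$ has empty interior, $\omega_i=\Omega\setminus\overline{Z_i}$, and these sets are disjoint.

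$(i)$ Let $x\in\Omega\cap\overline{Z_i}$ and $w=\sum_{j\ne i}|u_j|^2$. The hypothesis of Lemma \ref{cleanup} fails at $x$ for every small $r$. As $w$ is a subsolution,
$$\eta\sup_{B_r(x)}|u|^2\le\sup_{B_r(x)}w\le C\fint_{B_{2r}(x)}w\le C\,\frac{|Z_i\cap B_{2r}(x)|}{|B_{2r}|}\sup_{B_{2r}(x)}|u|^2.$$
By \eqref{dbl}, which also holds for $u$, the set $Z_i$ has positive lower density at $x$. Quasi-every point is a Lebesgue point of the quasi-continuous representative of $f$. So this representative vanishes quasi-everywhere outside $\omega_i$, that is, $f\in H^1_0(\omega_i)$.

$(ii)$ By Lemma \ref{cleanup}, $W_{i,\beta}\to0$ locally uniformly in $\omega_i$, which gives the equation. By $(i)$ we can test it with $u_i$. Hence
$$\int_\Omega(|\nabla u_i|^2+p_i|u_i|^2)=\mu_i=\lim\int_\Omega\big(|\nabla u_{i,\beta}|^2+(p_{i,\beta}+W_{i,\beta})|u_{i,\beta}|^2\big),$$
and the other two claims follow.

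$(iii)$ Take a subsequence along which the eigenvalue is bounded and converges to the lower limit. The first $k$ eigenfunctions converge weakly in $H^1_0$ to an $L^2$-orthonormal family. The limits vanish a.e.\ on $Z_i$, where $W_{i,\beta}\to+\infty$. We conclude by $(i)$ and the min-max principle.

$(iv)$ Theorem \ref{cited}$(b)$ applies with $f_{i,\beta}(x,s)=\mu_{i,\beta}s_i-p_{i,\beta}(x)u_{i,\beta}(x)$, and $p_iu_i=0$. By Kato's inequality, $\nu_j=(\Delta+\mu_j)|u_j|$ and $\nu^\pm=(\Delta+\mu_i)(e\cdot u_i)^\pm$ are nonnegative measures. Since $u$ is locally Lipschitz, they locally give mass $O(r^{N-1})$ to balls of radius $r$, and so they do not charge $\Gamma\setminus\mathcal R$. By $(ii)$, $\nu=\nu^+-\nu^-$ vanishes in every $\omega_j$. It is therefore carried by $\mathcal R\cap\partial\omega_i$.

Near a point of $\mathcal R$ between $\omega_i$ and $\omega_j$, the functions $u_i$ and $u_j$ are $C^1$ up to $\mathcal R$ from their respective sides. So is $|u_j|$, because the normal derivative of $u_j$ does not vanish. If $n$ is the normal pointing into $\omega_i$, then on $\mathcal R$
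$$\nu=e\cdot\partial_nu_i\,\mathcal H^{N-1}\le|\nabla u_i|\,\mathcal H^{N-1}=|\nabla u_j|\,\mathcal H^{N-1}=\nu_j.$$
Thus $\nu\le\sum_{j\ne i}\nu_j$, which is \eqref{refl}.
\end{proof}

\subsection{Optimality of the limit}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Proposition \ref{exist} with $h_i=0$, so that $\ell=\widetilde\Lambda$. We obtain solutions of \eqref{SYS}, and \eqref{ex2} gives $J_\beta(u_\beta)\le\widetilde\Lambda$. Along a convergent subsequence, \eqref{ex1} and Proposition \ref{limit} give $\lambda_{k_i}(\omega_i)\le\mu_i$ and
$$\Lambda\le\sum_i\lambda_{k_i}(\omega_i)\le\sum_i\mu_i=\lim J_\beta(u_\beta)\le\widetilde\Lambda\le\Lambda.$$
So equality holds throughout. In particular $\widetilde\Lambda=\Lambda$, the partition is optimal, and $\mu_i=\lambda_{k_i}(\omega_i)$. The remaining statements are contained in Proposition \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
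As in \cite{HHT,TZ}, we select the given minimizer by a penalization. Use $(A_1,\dots,A_m)$ in Section \ref{sec2}, and let $h_{i,\beta}$ be the mollification of $\chi_{\Omega\setminus A_i}$ at scale $1/\beta$. The corresponding levels $\ell$ tend to $\Lambda$. Take the solutions of Proposition \ref{exist} and a subsequence along which $u_\beta\to u$ and $\tau_{i,\beta}\to\tau_i$. By \eqref{ex1}, \eqref{ex2} and Proposition \ref{limit},
$$\Lambda+\sum_i(1-\cos\tau_i)\le\sum_i\lambda_{k_i}(\omega_i)+\sum_i(1-\cos\tau_i)\le\Lambda.$$
Hence $(\omega_1,\dots,\omega_m)$ is optimal and $\tau_i=0$. The identity in \eqref{ex1} now gives $\int h_{i,\beta}|u_{i,\beta}|^2\to0$, so $u_i=0$ a.e.\ outside $A_i$.

It follows that $h_{i,\beta}=0$ on any given compact subset of $\{u_i\ne0\}$ for large $\beta$. Therefore $p_{i,\beta}u_{i,\beta}\to0$ uniformly. By Proposition \ref{limit}$(iv)$, the partition is regular and $|\{u=0\}|=0$. The sets $\{u_i\ne0\}$ cover almost all of $\Omega$ and are a.e.\ contained in $A_i\cap\omega_i$, so $|A_i\triangle\omega_i|=0$. Proposition \ref{limit}$(i)$ then gives $\widetilde H^1_0(A_i)=H^1_0(\omega_i)$.

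An open solution of \eqref{OPP} is a measurable minimizer, because $\widetilde\lambda_k\le\lambda_k$ and $\widetilde\Lambda=\Lambda$. In that case $A_i\cap Z_i$ is open and negligible, hence empty. So $A_i$ is a dense subset of $\omega_i$, and $\omega_i=\inte\overline{A_i}$.
\end{proof}

\section{The number of components. Proof of Theorem \ref{main2}}\label{sec4}

Fix $N$, $k_i$ and $d_i$ as in Theorem \ref{main2}, labeled so that $k_1\le\dots\le k_m$. We first isolate the properties of a limiting profile that survive when the domain degenerates.

Consider a space of functions $H$ with two symmetric bilinear forms, an energy $\E$ and a mass $\mm$. We write $\E(z)=\E(z,z)$, summing over the components if $z$ is a vector, and likewise for $\mm$. A \emph{frame} is a family $f=(f_1,\dots,f_m)$ in which each $f_i\in H^{k_i}$ has $\mm$-orthonormal components. Its cost is
$$\cost(f)=\sum_i\max_{|\xi|=1}\E(\xi\cdot f_i).$$

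\begin{defin}
A \emph{configuration of level $\ell$} consists of a frame $f$, functions $u_i\in H^{d_i}$ with $\mm(u_i)=1$, and real numbers $\mu_i$, such that:
\begin{itemize}
\item[(C1)] $(|f_i|+|u_i|)(|f_j|+|u_j|)=0$ a.e.\ for $i\ne j$;
\item[(C2)] $\cost(f)\le\ell$, $\E(u_i)\le\mu_i$ and $\sum_i\mu_i\le\ell$;
\item[(C3)] for every $i$, every unit vector $e\in\R^{d_i}$ and every Lipschitz $\vphi\in H$ with $\vphi\ge0$,
$$(\E-\mu_i\mm)(e\cdot u_i,\vphi)\ge\sum_{j\ne i}(\E-\mu_j\mm)(|u_j|,\vphi).$$
\end{itemize}
\end{defin}

When $H$ is an $H^1_0$ space, (C3) extends by density to all nonnegative $\vphi\in H$. Suppose that the conclusion of Theorem \ref{main2} fails for a domain $\Omega$. Then the profile $u$ and the first $k_i$ eigenfunctions of the sets of the optimal partition form a configuration of level $\Lambda$ in $H^1_0(\Omega)$, for the Dirichlet integral and the $L^2$ product. This follows from Proposition \ref{limit} with $p_{i,\beta}=0$, which applies because $\sum_i\mu_{i,\beta}\le2J_\beta(u_\beta)$. So it suffices to find a domain with no configuration of level $\Lambda$.

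\subsection{An example on a graph}

The use of complete graphs to produce multiple eigenvalues, and of singular limits to transfer them to differential operators, goes back to Colin de Verdi\`ere \cite{CdV}. We add edges which make the position of the interface record the scalar products between the values of $u_i$.

Take disjoint sets $\V_1,\dots,\V_m$ of \emph{heavy vertices}, with $|\V_i|=k_i$. If $N\ge3$, let $I=\{i:k_i\ge3\}$, and $\C_i=\V_i$ for $i\in I$. If $N=2$, let $I=\{m\}$ and let $\C_m$ consist of three vertices of $\V_m$; the other vertices of $\V_m$ stay isolated. The edges are as follows.
\begin{itemize}
\item For $i\notin I$, join the vertices of $\V_i$ in a path, by edges of conductance $1$.
\item For $i\in I$ and each pair of distinct $a,b\in\C_i$, add a \emph{light vertex} $ab$. Join it to $a$ and to $b$ by edges of conductance $1$.
\item For $i\in I$, choose a heavy vertex $o_i\notin\V_i$. If $N=2$, take it to be an endpoint of the path $\V_{m-1}$. Join $o_i$ to each $a\in\C_i$, and to each light vertex $ab$ with $a,b\in\C_i$, by a \emph{weak edge} of conductance $\kappa$.
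\end{itemize}
For $N=2$ this graph is planar: it is a wheel with six spokes and a path attached to its hub, together with some separate paths and points.

We can therefore realize the graph in $\R^N$ in all cases. Vertices $x$ become disjoint closed connected Lipschitz polyhedra $N_x$. Edges become disjoint closed rectangular boxes $T_e$, which meet the polyhedra exactly along their two end faces. Let $G$ be the interior of the union, and let $H$ be the space of $z\in H^1(G)$ which are equal to a constant $z_x$ on each $N_x$. Put
$$\E(z)=\sum_e\kappa_e'\int_{T_e}|\nabla z|^2+\sum_{a\text{ heavy}}P_az_a^2,\qquad\mm(z)=\sum_{a\text{ heavy}}z_a^2.$$
Here $\kappa_e'>0$ is chosen so that an affine function on an edge $xy$ has energy equal to the conductance times $(z_x-z_y)^2$. The constants $\kappa$ and $P_a$ are fixed below.

Let $r_i=|\C_i|-1$ for $i\in I$, and $r_i=1$ otherwise. Let $\Sigma\subset\prod_i\R^{r_i}$ be the union of the $m$ factors. Its intrinsic distance $d$ is Euclidean within a factor, and equals $|z|+|z'|$ between different factors. We define a map $U:G\to\Sigma$, with values in the $i$-th factor on $\V_i$.
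\begin{itemize}
\item For $i\notin I$, $(U_a)_{a\in\V_i}$ is a unit eigenvector for the largest eigenvalue $t_i$ of the graph Laplacian of the path. None of its entries vanishes.
\item For $i\in I$, $(U_a)_{a\in\C_i}$ are the vertices of a regular simplex in $\R^{r_i}$, with $\sum U_a=0$ and $\sum|U_a|^2=1$. We put $U_a=0$ on $\V_i\setminus\C_i$.
\item Since $|\C_i|\ge3$, we can fix $\kappa>0$ smaller than all the numbers $|U_a+U_b|$ with $a,b\in\C_i$ distinct. We set
$$U_{ab}=\frac{|U_a+U_b|-\kappa|U_{o_i}|}{2+\kappa}\,\frac{U_a+U_b}{|U_a+U_b|}\ne0.$$
\item Along each edge, $U$ is the constant speed geodesic between its end values.
\end{itemize}

On the weak edge from $x$ to $o_i$, the map $U$ vanishes on the cross-section at the fraction
$$s_x=\frac{|U_x|}{|U_x|+|U_{o_i}|}$$
of its length. We call this cross-section a \emph{cut}. The cuts divide $G$ into regions $G_1,\dots,G_m$, where $G_i$ contains $\V_i$. The number $\gamma_i=\kappa/s_{ab}$ does not depend on the pair $a,b\in\C_i$, and
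\begin{equation}\label{light}
(2+\gamma_i)U_{ab}=U_a+U_b.
\end{equation}

For $y\in\R^{\V_i}$, let $M_i(y)$ be the minimum of $\E(z)$ among the $z\in H$ which vanish outside $G_i$ and equal $y$ on $\V_i$. The light vertex $ab$ and its three edges contribute $y_a^2+y_b^2-(y_a+y_b)^2/(2+\gamma_i)$. All other portions of weak edges contribute diagonal terms. So we can choose $P_a=iL+P_a'$ for $a\in\V_i$, with $P_a'$ independent of $L$, in such a way that
$$M_i(y)=\begin{cases}iL|y|^2-\dfrac1{2+\gamma_i}\Big(\sum_{a\in\C_i}y_a\Big)^2,&i\in I,\\[8pt](iL-t_i)|y|^2+\sum_{a\sim b}(y_a-y_b)^2,&i\notin I,\end{cases}$$
where the last sum runs over the edges of the path. We fix $L>m\max_a|P_a'|$ and put $\ell_*=L\sum_ii$.

The largest eigenvalue of $M_i$ is $iL$. By \eqref{light}, each scalar component of $U$ is the minimizing extension of a corresponding eigenvector. Therefore $\E(U)=\ell_*$. Extending the standard bases of the $\R^{\V_i}$ in the same way, but with the zeros moved slightly away from the cuts, we also obtain:
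\begin{equation}\label{frames}
\begin{gathered}\text{there are Lipschitz frames with cost arbitrarily close to $\ell_*$}\\ \text{in which $f_1,\dots,f_m$ have disjoint compact supports in $\overline G$.}\end{gathered}
\end{equation}

\begin{lemma}\label{graph}
$(H,\E,\mm)$ has no configuration of level $\ell_*$.
\end{lemma}

\begin{proof}
Suppose that there is one.

1. \emph{The heavy vertices.} Let $S_i$ be the set of heavy vertices where $f_i\ne0$. These sets are disjoint and $|S_i|\ge k_i$, so $|S_i|=k_i$. Hence the components of $f_i$ restrict to an orthonormal basis of $\R^{S_i}$, and $\max_{|\xi|=1}\E(\xi\cdot f_i)\ge\max_{a\in S_i}P_a$.

Let $l_i$ be the largest $l$ such that $S_i$ meets $\V_l$, and list these numbers as $l_{(1)}\le\dots\le l_{(m)}$. The first $j$ sets in this order contain at least $k_1+\dots+k_j$ vertices, so $l_{(j)}\ge j$. If one of these inequalities were strict, the cost would be at least $\ell_*+L-m\max|P_a'|>\ell_*$. So all are equalities, and counting shows that the $j$-th set is $\V_j$. After permuting indices with equal $k_i$, which preserves the hypotheses on the $d_i$, we have $S_i=\V_i$.

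2. \emph{The partition is $(G_1,\dots,G_m)$.} Form the map $\widetilde U:G\to\Sigma$ whose components in $\R^{r_i}$ are the linear combinations of the components of $f_i$ that agree with $U$ on $\V_i$. Since $\sum_{a\in\V_i}|U_a|^2=1$, we have $\E(\widetilde U)\le\cost(f)\le\E(U)$.

On an edge $xy$, the energy of $\widetilde U$ is at least the conductance times $d(\widetilde U_x,\widetilde U_y)^2$, with equality only for the constant speed geodesic. For a light vertex $ab$ of the $i$-th group, consider
$$\chi(z)=d(z,U_a)^2+d(z,U_b)^2+\kappa\,d(z,U_{o_i})^2.$$
On the $i$-th factor,
$$\chi(z)-\chi(0)=(2+\kappa)|z|^2-2z\cdot(U_a+U_b)+2\kappa|z||U_{o_i}|.$$
This has a negative minimum, attained only at $U_{ab}$. On the other factors $\chi\ge\chi(0)$, because $\kappa|U_{o_i}|\le|U_a|+|U_b|$. So $U$ is the only minimizer with its values at the heavy vertices, and $\widetilde U=U$. Together with Step 1, this shows that $f_i\ne0$ a.e.\ in $G_i$. By (C1), $u_i=0$ a.e.\ outside $G_i$.

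3. \emph{The values of $u$.} Write $u_x$ for the value at a vertex $x$ of the phase whose region contains $x$. Using (C3) with $\pm e$, we get $(\E-\mu_i\mm)(e\cdot u_i,\vphi)=0$ for all Lipschitz $\vphi\in H$ which vanish outside $G_i$. So on each edge, or portion of an edge, in $G_i$, the function $u_i$ is harmonic, constant at the two ends, and satisfies the Neumann condition on the lateral faces. It is therefore affine. Moreover, the components of $(u_a)_{a\in\V_i}$ lie in an eigenspace of $M_i$, and for $i\in I$
\begin{equation}\label{lightu}
(2+\gamma_i)u_{ab}=u_a+u_b.
\end{equation}

Let $i\in I$ and consider the weak edge from $x$ to $o=o_i$. Let $\vphi$ be equal to $1$ on its cut, affine on both sides of the cut, and zero outside the edge. Then (C3) for the index $i$ reads
$$-\frac{e\cdot u_x}{s_x}\ge-\frac{|u_o|}{1-s_x}\qquad\text{for all unit vectors }e.$$
Thus $|u_x|/s_x\le|u_o|/(1-s_x)$. Using (C3) for the phase of $o$ gives the opposite inequality. Hence $|u_x|=\theta|U_x|$, where $\theta=|u_o|/|U_o|$ does not depend on $x$. By \eqref{light} and \eqref{lightu},
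$$|u_a|=\theta|U_a|,\qquad|u_a+u_b|=\theta|U_a+U_b|\qquad(a,b\in\C_i).$$
So the Gram matrix of $(u_a)_{a\in\C_i}$ is $\theta^2$ times that of the simplex.

We have $\theta\ne0$. For $N\ge3$ this is because $\C_i=\V_i$ and $\mm(u_i)=1$. For $N=2$ it is because an eigenvector of $M_{m-1}$, a tridiagonal matrix with nonzero off-diagonal entries, cannot vanish at an endpoint. Therefore $d_i\ge r_i$ for every $i\in I$. This contradicts hypothesis $(a)$ or $(b)$.
\end{proof}

\subsection{From the graph to a domain}

Let $Q$ be an open cube containing $\overline G$.

\begin{lemma}\label{potential}
There are $0\le V\in L^\infty(Q)$ and $\ell\in\R$ such that $H^1_0(Q)$, with the energy $\E_V(z)=\int_Q(|\nabla z|^2+Vz^2)$ and the $L^2$ product, has no configuration of level $\ell$, but has a frame of cost less than $\ell$ in which $f_1,\dots,f_m$ have disjoint compact supports.
\end{lemma}

\begin{proof}
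1. For small $\delta>0$ define a weight on $Q$ by
$$\rho^0_\delta=\begin{cases}1/|N_a|&\text{on $N_a$, for $a$ heavy},\\ \sqrt\delta&\text{on $N_x$, for $x$ light},\\ \delta\kappa_e'&\text{on }T_e,\\ \delta^2&\text{elsewhere}.\end{cases}$$
Choose $\rho_\delta\in C^\infty(\overline Q)$ with $\rho_\delta^0\le\rho_\delta\le C$ and $\rho_\delta=\rho^0_\delta$ outside a set $S_\delta$. By Sobolev's inequality we can take $S_\delta$ so small that $|S_\delta|\le\delta^2$ and $\int_{S_\delta}z^2\le\delta^2\int_Q|\nabla z|^2$ for all $z\in H^1_0(Q)$. Let $P=P_a$ on the heavy $N_a$ and $P=0$ elsewhere. On $H^1_0(Q)$ put
$$\E_\delta(z)=\frac1\delta\int_Q\rho_\delta|\nabla z|^2+\int_Q\rho_\delta Pz^2,\qquad\mm_\delta(z)=\int_Q\rho_\delta z^2.$$

Suppose that $\E_\delta(z_\delta)$ and $\mm_\delta(z_\delta)$ are bounded as $\delta\to0$. Then $\nabla z_\delta$ is bounded in $L^2(G)$, and it tends to zero in $L^2(N_x)$ for every vertex $x$. Each component of $G$ contains a heavy vertex, so $z_\delta$ is bounded in $H^1(G)$. A subsequence converges weakly in $H^1(G)$ and strongly in $L^2(G)$ to some $z\in H$. Since $\int_Q|\nabla z_\delta|^2\le C/\delta$, the mass on $(Q\setminus G)\cup S_\delta$ is $O(\delta)$, by Poincar\'e's inequality and the choice of $S_\delta$. The mass on the light vertices and on the edges tends to zero as well. So for any two such sequences
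$$\mm_\delta(z_\delta,z_\delta')\to\mm(z,z'),\qquad\E(z)\le\liminf\E_\delta(z_\delta).$$

Extend a Lipschitz $\vphi\in H$ to a Lipschitz function with compact support in $Q$, nonnegative if $\vphi$ is. Its gradient vanishes on the vertices, and $\delta^{-1}\int_{(Q\setminus G)\cup S_\delta}\rho_\delta|\nabla\vphi|^2=O(\delta)$. By the Cauchy--Schwarz inequality on this set and by weak convergence on the edges,
$$\E_\delta(z_\delta,\vphi)\to\E(z,\vphi).$$

2. Given configurations for $(\E_\delta,\mm_\delta)$ with levels tending to $\ell_*$, their $\mu_i$ and all their energies are bounded, because $\E_\delta\ge-C\mm_\delta$. We apply Step 1 to the components of $f_i$ and $u_i$, and to $|u_i|$. Conditions (C1)--(C3) pass to the limit and give a configuration of level $\ell_*$ on the graph, against Lemma \ref{graph}. So there is $\ep>0$ such that, for all small $\delta$, there is no configuration of level $\ell_*+\ep$.

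On the other hand, take a frame as in \eqref{frames} with cost less than $\ell_*+\ep$. Extend the $f_i$ to Lipschitz functions with disjoint compact supports in $Q$, and orthonormalize their components for $\mm_\delta$. By Step 1, the cost for $\E_\delta$ is still less than $\ell_*+\ep$ if $\delta$ is small. Fix such a $\delta$.

3. Let $\phi=\sqrt{\rho_\delta}$ and $V=\Delta\phi/\phi+\delta P+c$, with the constant $c$ so large that $V\ge0$. Integration by parts gives
$$\E_V(\phi z)=\delta\E_\delta(z)+c\,\mm_\delta(z),\qquad\int_Q(\phi z)^2=\mm_\delta(z).$$
Multiplication by $\phi>0$ is therefore a bijection between frames, and between configurations, with $\mu_i$ replaced by $\delta\mu_i+c$. The lemma holds with $\ell=\delta(\ell_*+\ep)+mc$.
\end{proof}

To remove the potential we use the density theorem of Dal Maso and Mosco \cite{DM}; see also \cite[Chapter 4]{BB}. For every $0\le V\in L^\infty(Q)$, it gives open sets $\Omega_n\subset Q$ which $\gamma$-converge to the measure $V\,dx$. This means:
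\begin{itemize}
\item[(G1)] if $z_n\in H^1_0(\Omega_n)$ is bounded in $H^1_0(Q)$ and $z_n\to z$ in $L^2(Q)$, then $\E_V(z)\le\liminf\int|\nabla z_n|^2$;
\item[(G2)] each $\vphi\in H^1_0(Q)$ has a \emph{recovery sequence} $\vphi_n\in H^1_0(\Omega_n)$, with $\vphi_n\to\vphi$ in $L^2$ and $\int|\nabla\vphi_n|^2\to\E_V(\vphi)$.
\end{itemize}
The $\Omega_n$ can be taken smooth and connected. Indeed, $\gamma$-convergence is metrizable, and every open set is a $\gamma$-limit of smooth relatively compact subsets. The finitely many components of such a subset can be joined by thin tubes, and the result $\gamma$-converges to that subset as the tubes shrink.

\begin{proof}[Proof of Theorem \ref{main2}]
Take $V$ and $\ell$ from Lemma \ref{potential}, and smooth connected $\Omega_n$ as above. Applying (G1) to $\vphi_n+tz_n$ and letting $t\to0^\pm$, we get
\begin{equation}\label{polar}
\int_Q\nabla z_n\cdot\nabla\vphi_n\to\E_V(z,\vphi)
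\end{equation}
for every $z_n$ as in (G1) and every recovery sequence $\vphi_n$. If $\vphi\ge0$, then $|\vphi_n|$ is also a recovery sequence. Hence configurations of level $\ell$ in $\Omega_n$ would converge, along a subsequence, to a configuration of level $\ell$ for $\E_V$. So $\Omega_n$ has no configuration of level $\ell$ for large $n$.

Let $f$ be the frame of Lemma \ref{potential}. Choose disjoint open sets $O_i\subset Q$ and functions $\chi_i\in C_c^\infty(O_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ near the support of $f_i$. If $\vphi_n$ is a recovery sequence for a component of $f_i$, then so is $\chi_i\vphi_n$, because $\vphi_n\nabla\chi_i\to0$ in $L^2$. By \eqref{polar} and the min-max principle,
$$\limsup_n\sum_i\lambda_{k_i}(O_i\cap\Omega_n)\le\cost(f)<\ell.$$
So for large $n$ the value $\Lambda$ of $\Omega=\Omega_n$ is less than $\ell$. This domain has no configuration of level $\Lambda$, as required.
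\end{proof}

\subsection{Further remarks}

In the plane, Theorems \ref{main1} and \ref{main2} determine the optimal number of components when $\max_ik_i=3$ only in the sense that two components per phase suffice and one does not. For $k=\max_ik_i\ge4$ they place this number between $2$ and $k-1$, and we have not determined it. The graph used for $N\ge3$ is not planar in that case.

The domains in Theorem \ref{main2} are finely perforated. We do not know whether the scalar conjecture can fail for a convex domain.

Finally, the equality $|A_i\triangle\omega_i|=0$ in Theorem \ref{main3} does not in general hold with capacity in place of measure. If $k_i=2$ and $\omega_i$ is connected, the nodal set of a second eigenfunction can be removed from $\omega_i$ without changing the cost.

\begin{thebibliography}{99}

\bibitem{BB} D. Bucur, G. Buttazzo, \emph{Variational Methods in Shape Optimization Problems}, Birkh\"auser, 2005.

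\bibitem{CKL} L. Caffarelli, A. Karakhanyan, F.-H. Lin, The geometry of solutions to a segregation problem for nondivergence systems, \emph{J. Fixed Point Theory Appl.} 5 (2009).

\bibitem{CL1} L. Caffarelli, F.-H. Lin, An optimal partition problem for eigenvalues, \emph{J. Sci. Comput.} 31 (2007).

\bibitem{CL2} L. Caffarelli, F.-H. Lin, Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries, \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem{CdV} Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien, \emph{Comment. Math. Helv.} 61 (1986).

\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, On a class of optimal partition problems related to the Fu\v c\'\i k spectrum and to the monotonicity formulae, \emph{Calc. Var. Partial Differential Equations} 22 (2005).

\bibitem{DM} G. Dal Maso, U. Mosco, Wiener's criterion and $\Gamma$-convergence, \emph{Appl. Math. Optim.} 15 (1987).

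\bibitem{DWZ} E. N. Dancer, K. Wang, Z. Zhang, The limit equation for the Gross--Pitaevskii equations and S. Terracini's conjecture, \emph{J. Funct. Anal.} 262 (2012).

\bibitem{HHT} B. Helffer, T. Hoffmann-Ostenhof, S. Terracini, Nodal domains and spectral minimal partitions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini, G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{OV} R. Ognibene, B. Velichkov, A survey on the optimal partition problem, arXiv:2510.08241.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, 1986.

\bibitem{RTT} M. Ramos, H. Tavares, S. Terracini, Extremality conditions and regularity of solutions to optimal partition problems involving Laplacian eigenvalues, \emph{Arch. Ration. Mech. Anal.} 220 (2016); arXiv:1403.6313.

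\bibitem{STTZ} N. Soave, H. Tavares, S. Terracini, A. Zilio, H\"older bounds and regularity of emerging free boundaries for strongly competing Schr\"odinger equations with nontrivial grouping, \emph{Nonlinear Anal.} 138 (2016); arXiv:1506.00800.

\bibitem{TT} H. Tavares, S. Terracini, Sign-changing solutions of competition-diffusion elliptic systems and optimal partition problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012); arXiv:1105.5564.

\bibitem{TZ} H. Tavares, A. Zilio, Regularity of all minimizers of a class of spectral partition problems, \emph{Math. Eng.} 3 (2021); arXiv:2002.04064.

\end{thebibliography}

\end{document}
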